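\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ol}{\overline}
\newcommand{\ms}{\mathcal}
\newcommand{\lmd}{\lambda}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\begin{document}
\title[]{Algebraic dimension of twistor spaces with an irreducible fundamental divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for $n>4$, a twistor space over $n\CP^2$ which has algebraic dimension two and contains an irreducible fundamental divisor exists if and only if $n=5$. Honda and Kreu\ss ler excluded algebraic dimension two when the divisor moves in a pencil. Their hypothesis can therefore be dropped for every $n>5$, and it cannot be dropped for $n=5$.
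\end{abstract}
\maketitle

\section{Introduction}

The algebraic dimension $a(Z)$ of a compact complex manifold $Z$ is the transcendence degree of its field of meromorphic functions. Let $Z$ be the twistor space of a self-dual metric on $n\CP^2$, and let $F=K_Z^{-1/2}$. Members of $|F|$ are called fundamental divisors. By Poon \cite{P88}, every meromorphic function on $Z$ is a quotient of two sections of some $mF$.

The values $a(Z)=0,1,3$ occur for all $n>4$, and Campana and Kreu\ss ler \cite{CK99} found the value two for $n=4$. Examples with $a(Z)=2$ and $n>4$ were claimed in \cite{Fu04}. However, Honda and Kreu\ss ler \cite{HK17} found a gap in that argument and proved that $a(Z)\ne2$ if $n>4$ and $|F|$ is a pencil. Larger fundamental systems force $a(Z)=3$ \cite{Kr99}. Thus
\begin{equation}\label{HK}
n>4,\quad a(Z)=2\quad\Longrightarrow\quad h^0(F)\le1 .
\end{equation}
The cases $h^0(F)\le 1$ are left open in \cite{HK17,Hon18}. Twistor spaces with a single, irreducible, fundamental divisor and $a(Z)=1$ were constructed in \cite{Hon15}.

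General members of a fundamental pencil are irreducible. Our main result assumes only that one irreducible member exists, and it gives the exact range of $n$.

\begin{theorem}\label{thm}
\begin{enumerate}
\item[\em (i)] Let $n>4$, and let $Z$ be a twistor space over $n\CP^2$ which contains an irreducible fundamental divisor $S$. If $a(Z)=2$, then $n=5$, and $2S$ is the only anti-canonical divisor of $Z$.
\item[\em (ii)] There is a twistor space over $5\CP^2$ which contains an irreducible fundamental divisor and has algebraic dimension two.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $n>5$ and $a(Z)=2$, then $|F|$ is empty or consists of a single reducible member.
\end{corollary}

We do not decide whether these two remaining cases occur.

The proof runs as follows. By \eqref{HK} we may assume $|F|=\{S\}$. The first neighbourhood of $S$ defines a class $\xi\in H^2(S)$ which is positive on many curves. In Section \ref{s:trace} we use $\xi$ to bound from below the vanishing orders of sections of $mF$ on $S$. In Section \ref{s:Z} a parity argument produces a real rational curve $C_0$ in the negative part of $-K_S$. Section \ref{s:pencil} excludes an anti-canonical pencil which is singular along $C_0$, and Section \ref{s:action} treats surfaces with a $\CC^*$-action. The finitely many configurations that remain are excluded in Section \ref{s:end}. The example is constructed in Section \ref{s:ex}.

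Several ideas come from earlier work. The interpretation of $\xi$ as a K\"ahler class is due to LeBrun \cite{LB92}. The local model in Lemma \ref{lem:chain} is that of the twistor spaces of Joyce metrics \cite{J95,Fu00}. The use of the Zariski decomposition, and of a line bundle varying on the base curve of a pencil, follows \cite{HK17}. The deformation method in Section \ref{s:ex} is that of \cite{C91,CK99,Hon15}.

Line bundles are written additively, and a bar denotes the image under the real structure.

\section{Restricting divisors to a fundamental divisor}\label{s:trace}

Let $S=\{s=0\}\in|F|$ be real and irreducible, and put $K=K_S$. Then $F|_S=-K$ and $K^2=8-2n$. Also $H^1(\ms O_Z)=0$.

We recall the structure of $S$ from \cite{PP94} and \cite[\S3]{Kr98}. It is smooth, and it carries a pencil $|l|$ whose real members are twistor lines, parametrised by a circle $\gamma\subset n\CP^2$. It is obtained from $\FF_0=\CP^1\times\CP^1$, with
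$$l=\{w=\mathrm{const}\},\qquad \ol{(z,w)}=(-1/\bar z,\,1/\bar w),$$
by blowing up $n$ conjugate pairs of possibly infinitely near points. We call these points the \emph{centres}. None lies on a real fibre. Every real relatively minimal model of $|l|$ has this form, since a negative section would have real points.

A curve is \emph{vertical} if it lies in a member of $|l|$, and \emph{horizontal} otherwise. The curves $z=\mathrm{const}$ are called \emph{lines}. As there are no real points, a real irreducible curve $X$ with $X^2<0$ satisfies $Xl\ge2$.

If $\Sigma\in H^0(mF)$ does not vanish on $S$, we call
$$\Delta=\tfrac1m\operatorname{div}(\Sigma|_S)\equiv-K$$
its \emph{trace}. We write $A_\Delta(v)$, or $A(v)$, for the log discrepancy of $(S,\Delta)$ at a valuation $v$. For a curve $X$, the coefficient of $X$ in $\Delta$ is $1-A(X)$. If $X$ and $X'$ cross, $[pX+qX']$ denotes the monomial valuation with orders $p,q$ on their equations. The function $A$ is homogeneous and convex in $(p,q)$. If a smooth rational curve $X$ with $X^2=-k$ crosses curves $X_1,\dots,X_j$, adjunction gives
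\begin{equation}\label{adj}
kA(X)+\mu=2-\sum_i\bigl(1-A(X_i)\bigr),
\end{equation}
where $\mu\ge0$ is the intersection number of $X$ with the rest of $\Delta$.

Let $\xi\in H^1(T_S\otimes K)=H^1(\Omega^1_S)=H^2(S,\CC)$ be the class of the extension
$$0\to T_S\to T_Z|_S\to F|_S\to0 .$$
For a reduced curve $V\subset S$, let $\ms T_V$ be the bundle of splittings of $N_{V/Z}\to F|_V$. It is an affine bundle under $N_{V/S}\otimes K=\omega_V$, and its class is induced by $\xi$. It is also the exceptional divisor of the blow-up of $V$, minus the strict transform of $S$. We fix signs so that, for smooth $V$, the residues of a meromorphic section of $\ms T_V$ add up to $-\xi V$.

\begin{lemma}\label{lem:xi}
\begin{enumerate}
\item[\em (i)] After rescaling, $\xi$ is real, $\xi K=0$, $\xi X=\xi\ol X$ for all curves $X$, and $\xi X>0$ for all vertical curves $X$.
\item[\em (ii)] A section $\sigma$ of $-mK$ with divisor $D$ extends to a section of $mF$ on the subspace $2S$ if and only if $\xi D'=0$ for every connected component $D'$ of $D$, taken with its multiplicities.
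\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each of the halves $|w|<1$ and $|w|>1$ of $S$ projects diffeomorphically onto $n\CP^2\setminus\gamma$. By \cite{Pon92}, $s$ defines there a scalar-flat K\"ahler metric in the conformal class, with K\"ahler form $\omega$. The twistor lines split the extension smoothly. Moving along a twistor line in the direction $\zeta\in-K$ deforms the complex structure by the contraction of $\zeta$ with $\omega$. Hence on each half $\xi$ is a non-zero constant multiple of $[\omega]$; compare \cite{LB92}. Evaluating on $l$ shows that the two constants agree. Next, $\xi K=0$ because $K$ extends to $Z$. Finally, $K$ and the vertical curves span $H^2(S,\CC)$.

(ii) The obstruction lies in $H^1(K+D)$, which injects into $H^1(\omega_D)=H^0(\ms O_D)^*$. Its image is the contraction of $\xi$ with $d\sigma$. So its value on $g\in H^0(\ms O_D)$ is the product of $\xi$ with the class in $H^1(\Omega^1_S)$ defined by the polar part of $g\,d\sigma/\sigma$. This polar part vanishes if $g$ is nilpotent. It gives the class of $D'$ if $g$ is the characteristic function of $D'$.
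\end{proof}

We next consider a chain $X_1+\dots+X_k\subset S$ of smooth rational curves, in one of two situations.
\begin{enumerate}
\item[(a)] $X_a^2\le-2$ for all $a$.
\item[(b)] $\CC^*$ acts on $Z$ preserving $s$, and the section $\Sigma$ is an eigenvector. The action on $S$ is effective and has curves as source and sink, and the chain supports a fibre of the quotient map $S\to\CP^1$.
\end{enumerate}
In both cases $S$ is toric near the chain. Let $v_0,\dots,v_{k+1}$ be the primitive vectors of the fan, with $v_a$ corresponding to $X_a$. In case (b), $v_0=-v_{k+1}$ corresponds to the source. The linear function with value $0$ at $v_0$ and $1$ at $v_1$ is then called the \emph{height} and written $\hgt$. Put
$$d_i=v_{i+1}-v_i,\qquad \lmd_i=\xi(X_1+\dots+X_i)\qquad(0\le i\le k).$$
Call $I\subset\{0,\dots,k\}$ \emph{admissible} if $j\in I$, $i<j$ and $\lmd_i=\lmd_j$ imply $i\in I$. Put $v_I=v_0+\sum_{i\in I}d_i$.

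\begin{lemma}\label{lem:chain}
If $I$ is admissible and $v_I$ lies in the support of the fan, the trace of $\Sigma\in H^0(mF)$ satisfies $A(v_I)\le1$.
\end{lemma}

\begin{proof}
We work formally along the chain, and equivariantly in case (b). Let $x_i,y_i$ be the toric coordinates of the cone $\langle v_i,v_{i+1}\rangle$, and let $\chi_i^u$ be the monomial of weight $u$ in them. On this chart $Z$ has a third coordinate $s_i$, to which we give the weight of $x_iy_i$. Only consecutive charts overlap. Define a model gluing by
\begin{equation}\label{model}
s_i=\frac{x_iy_i}{\lmd-\lmd_i},\qquad
\chi_a^u=\chi_{a-1}^u\Bigl(\frac{\lmd-\lmd_a}{\lmd-\lmd_{a-1}}\Bigr)^{u(v_a)},
\end{equation}
where $\lmd$ is common to all charts. This gluing is regular and has weight zero. Its first order class has degree $\lmd_a-\lmd_{a-1}=\xi X_a$ on $X_a$.

Call a non-zero weight \emph{positive} if it is non-negative on all $v_a$. We claim that the gluing of $Z$ can be arranged to differ from \eqref{model} only by terms of positive weight. At order $j\ge1$ in $s$, gluings are classified by $H^1(jK)$ and $H^1(\Omega^1_S((j-1)K))$. By the residue sequence of the toric boundary, a weight $u$ of these groups occurs in $H^1(jK)$ or $H^1((j-1)K)$, or else in the sections of $(j-1)K$ on a boundary curve. The last case means that for some $a$
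\begin{equation}\label{res}
u(v_a)=j-1\le u(v_{a\pm1}),
\end{equation}
where only one neighbour is present if $a=0$ or $k+1$.

In case (a), $H^1(iK)=0$ for $i\ge0$, as $K$ is nef on the chain. Moreover \eqref{res} and $v_{a-1}+v_{a+1}=-X_a^2\,v_a$ give $u\ge j-1$ on all the vectors. In case (b) only weights $u=r\hgt$ matter. For $r\le0$ they do not occur in $H^1(iK)$, because the vectors with $u(v_a)<i$ are consecutive. Also \eqref{res} gives $r\ge0$, and $r>0$ if $j>1$. So in both cases the only weight which is not positive is zero. It occurs only in $H^1(\Omega^1_S)$, where it records the degrees on the $X_a$. The claim follows by induction on $j$.

Now expand $\Sigma/s^m$ into weight vectors on each chart. In case (a), all weights satisfy $u(v_0)\ge-m$ on the first chart, and hence on all charts by the claim. The same holds for $v_{k+1}$. In case (b), the weights differ by multiples of $\hgt$ and are bounded below. So below any weight $u'$ of $\Sigma|_S$ there is a weight $u$ which is minimal among those occurring on any chart.

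The parts $\chi_i^uP_i(\lmd)$ of weight $u$ glue by \eqref{model}. Regularity of $\Sigma$ on chart $i$ means that $P_i$ is a Laurent polynomial in $\lmd-\lmd_i$, of degree at most $m$ and of order at least $-\min\{u(v_i),u(v_{i+1})\}$. Put $Q=(\lmd-\lmd_0)^{u(v_0)}P_0\neq0$. By \eqref{model}, all the functions
$$Q\prod_{a<i}(\lmd-\lmd_a)^{u(d_a)}\qquad(0\le i\le k+1)$$
are polynomials. Since $I$ is admissible, $Q\prod_{i\in I}(\lmd-\lmd_i)^{u(d_i)}$ is a polynomial too. Its degree is at most $m+u(v_I)$. Thus $u'(v_I)\ge u(v_I)\ge-m$. As $A(v)=-\frac1m\min_{u'}u'(v)$, the lemma follows.
\end{proof}

Suppose that in case (b) we have $A(v_I)=1$ and $\hgt v_I>0$. The proof then shows that $u$ is the weight of $\Sigma|_S$, that $\deg Q=m+u(v_0)$, and that
\begin{equation}\label{Q}
Q=\mathrm{const}\cdot\prod_{i\in I}(\lmd-\lmd_i)^{-u(d_i)} .
\end{equation}

A \emph{T-chain} is a chain with self-intersection numbers $(-4)$ or $(-3,-2,\dots,-2,-3)$.

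\begin{corollary}\label{cor:T}
\begin{enumerate}
\item[\em (i)] If $X$ is a smooth rational curve with $X^2=-k\le-3$ and $\xi X\ne0$, every trace has $A(X)\le1/(k-1)$.
\item[\em (ii)] If $R$ is a T-chain with $\xi R\ne0$, every trace has $A(v)\le1$ for some $v=[pX+qX']$ with $p+q=3$, where $X,X'$ are equal or adjacent components of $R$.
\item[\em (iii)] If $R$ is a T-chain with $\xi R=0$, then $\ms T_R$ has a unique section. Write $R=\{s=y=0\}$ locally, with $y=0$ tangent to this section, and give $s,y$ the orders $1,2$. Then every section of $mF$, on $Z$ or on $jS$, has order at least $m$ along $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) take $I=\{1\}$. For (ii) we may take $v_0=(1,2)$, $v_a=(a,1)$ and $v_{k+1}=(2k+1,2)$. The set $I=\{i:\lmd_i=\lmd_k\}$ gives $v_I=(k+2+j,3)$ with $0\le j<k$.

For (iii), the class of $\ms T_R$ in $H^1(\omega_R)=\CC$ vanishes, and $H^0(\omega_R)=0$. Comparing degrees gives $F|_R=\omega_R$ and $N_{R/S}=2F|_R$. So the graded piece of order $i$ of $mF$ is filtered by copies of $(m-i)F|_R$, and it has no sections if $i<m$.
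\end{proof}

\section{Zariski decomposition on the fundamental divisor}\label{s:Z}

From here to the end of Section \ref{s:end} we assume
$$a(Z)=2,\qquad |F|=\{S\},\qquad S\text{ irreducible}.$$
Then $S$ is real, and $|-K|=\emptyset$ because $H^1(\ms O_Z)=0$.

The algebraic reduction of $Z$ is an elliptic fibration over a surface \cite{U75}. No divisor on a modification of $Z$ dominates this surface, since it would be relatively big and $Z$ would be Moishezon. Hence a general fibre is disjoint from $S$, and:
\begin{equation}\label{nodom}
\parbox{0.8\textwidth}{Two meromorphic functions on $Z$ never have algebraically independent restrictions to a prime divisor on a modification of $Z$.}
\end{equation}

Since $h^0(mF)$ grows quadratically, some $|mF|$ cuts on $S$ a linear system with non-zero moving part. By the \emph{general trace} we mean the average of the trace of a general member and its conjugate. It is a real trace, and it has moving components.

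\begin{proposition}\label{prop:big}
The divisor $-K$ is big.
\end{proposition}

\begin{proof}
Otherwise $S$ has anti-Kodaira dimension one, and so it has a real elliptic fibration \cite{Sa84}. Let $\Phi$ be the fibre class, and $\tau\ge1$ the multiplicity of the multiple fibre. Then
$$-K\equiv\Phi/\tau-\sum_yK_y,$$
where $K_y$ is the part over $y$ of the canonical divisor of $S$ relative to the relatively minimal model. Call the fibre $\Phi_y$ \emph{modified} if $K_y\neq0$.

The general trace is $\sum(t_y\Phi_y-K_y)$, and the sum of $t_y$ over the modified fibres is less than $1/\tau$. Lemma \ref{lem:xi} gives $\xi\Phi=\xi K_y=0$. Hence $K_yl\ge1$ for each modified fibre.

Since $|-K|=\emptyset$, some non-multiple fibre is modified, and at least two are if $\tau=1$. So there is a modified non-multiple fibre with $t:=t_y<1/2$. The first point blown up in it has multiplicity at least $1/t>2$. The fibre is therefore of type $IV$ or of a starred type.

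\smallskip
\emph{Case 1: $y$ is not real.} The Euler numbers of the fibres add up to $12$, so the type is $IV$ or $I_0^*$. Thus $t\ge1/3$ and $\tau=1$. A third modified fibre would need a point of multiplicity at least four, which the Euler numbers forbid. Put $D_y=\Phi_y-2K_y$. Then $D_yl=2$ and $\xi D_y=0$.

For type $IV$ only the triple point can be blown up, and $D_y$ contains three $(-3)$-curves. One of them is vertical and has coefficient $t<1/2$ in the trace. This contradicts Corollary \ref{cor:T}(i).

For type $I_0^*$ only nodes on the double component $C$ can be blown up. So $D_y$ is $2C$ plus four reduced chains, and each modified chain has type $(-3,-2,\dots,-2,-1)$. Apply Lemma \ref{lem:chain} to such a chain without its last curve. If some $\lmd_j\ne0$, take the first such $j$ and $I=\{j\}$. Then $v_I=2v_1$, so $t\ge1/2$, which is false. Hence all these curves have $\xi=0$ and are horizontal. Since $\xi K_y=0$, one of the $(-1)$-curves is horizontal as well. As $D_yl=2$, exactly one node is blown up, both horizontal components of $D_y$ have $\xi=0$, and the others are vertical. This gives $\xi D_y>0$, a contradiction.

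\smallskip
\emph{Case 2: $y$ is real.} A real fibre has no real point, so among the additive types only $I^*_{2j}$ can occur, and its middle component $C_0$ is real. Thus $C_0l\ge2$ and $K_yl\ge2$.

Let $-K\equiv d\Phi+N$ be the Zariski decomposition, with $N=\sum(t^0_x\Phi_x-K_x)$. Write $t^0=t^0_y$ and $d=1-t^0-\epsilon$, where $\epsilon=1-1/\tau+\sum_{x\ne y}t^0_x$. Since $t^0\Phi_y-K_y\ge2t^0C_0$,
\begin{equation}\label{ell}
\Phi l\ge4+2/t^0,\qquad d\,\Phi l=2-Nl\le2-4t^0 .
\end{equation}
Hence $d<1/2-t^0$, that is, $\epsilon>1/2$.

A non-real modified fibre would have Euler number at most three and so $t^0_x\ge1/2$, as would its conjugate. A second modified starred fibre would make both of type $I_0^*$, and then $Nl\ge8/3$. Both are impossible. So every other modified or multiple fibre is a multiple of type $I_k$ in which only nodes are blown up. It contributes $1-1/r$ to $\epsilon$, where $r$ is its largest multiplicity. Since $1/2<\epsilon<1$, we get $\epsilon=1-1/r\ge2/3$, and therefore $t<1/3$.

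Consequently only nodes between double components of $\Phi_y$ are blown up, each once. So $t^0=1/4$, $\epsilon=2/3$ and $d=1/12$. By \eqref{ell}, $Nl\le1$, and $C_0$ is the only horizontal component of $N$. Its connected component in $N$ is a T-chain $R_0$, and $N$ has other components. From $\xi N=0$ we get $\xi R_0<0$. Now Corollary \ref{cor:T}(ii) gives $3(1-2t)\le1$, contradicting $t<1/3$.
\end{proof}

Let $-K=P+N$ be the Zariski decomposition. Every trace contains $N$, and $Nl<2$ because $P$ is big. The Kawamata--Viehweg vanishing theorem on surfaces gives
\begin{equation}\label{KV}
H^i\bigl(-jK-\lfloor(j+1)N\rfloor\bigr)=0\qquad(i>0,\ j\ge0).
\end{equation}

\begin{proposition}\label{prop:C0}
The support of $N$ is a forest of smooth rational curves with normal crossings, and $\lfloor N\rfloor=0$. Exactly one of these curves, $C_0$, is real. It satisfies $C_0l=2$ and has coefficient $1-1/r$ for an integer $r\ge2$.

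If $r\ge3$, there is a real $D\in|-2K|$ with $D\ge2C_0$. If $r=2$, the connected component of $N$ containing $C_0$ is $\frac12R_0$ for a T-chain $R_0$, the number $h^0(-2K)$ is even, and $|-3K|\ne\emptyset$.
\end{proposition}

\begin{proof}
As $(K+N_{\rm red})P<0$, we have $h^1(\ms O_{N_{\rm red}})=h^0(K+N_{\rm red})=0$. This gives the shape of the support. For $W=\lfloor(j+1)N\rfloor$, \eqref{KV} gives
\begin{equation}\label{RR}
h^0(-jK-W)=1+\tfrac12j(j+1)K^2+jKW+\tfrac12W(W+K).
\end{equation}
The intersection number of two real divisors is even, because there are no real points. So the right side is congruent modulo two to $1$ plus the sum of the coefficients in $W$ of the real curves. We call this the parity rule.

A real curve has coefficient less than one in $N$, since $Nl<2$. So the parity rule for $j=0$ gives $\lfloor N\rfloor=0$. For $j=1$ it gives a real curve $C_0$ with coefficient at least $1/2$, and then $C_0l=2$.

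Each connected component of $N$ contracts to a quotient singularity. It arises from the minimal resolution by blowing up nodes, since all its coefficients are positive. A real component has no trivalent curve, as one of the three nodes would be real. So it is a symmetric chain, and its middle curve has even self-intersection number. By \eqref{adj} for $N$, all log discrepancies along the chain, and the value $1$ beyond its ends, are integer multiples of that of the middle curve. Every real curve in $N$ therefore has coefficient $1-1/r\ge1/2$, and $C_0$ is the only one. If $r=2$, all coefficients on the chain are $1/2$, and it is a T-chain.

The remaining statements follow from the parity rule for $j=2,3$. Here we use that every member of $|-2K|$ contains $\lceil2N\rceil\ge\lfloor3N\rfloor$.
\end{proof}

Every singular fibre contains a $(-1)$-curve which meets $C_0$ at most once. So we can choose the model $\FF_0$ so that $C_0$ stays smooth. Then $C_0$ meets each line once. Since $C_0+l$ is anti-canonical on $\FF_0$, \emph{not all centres lie on the strict transforms of $C_0$}.

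For a non-real fibre $L_0\subset\FF_0$, let $D(L_0)$ be the divisor on $S$ of class $-2K$ whose image is $2C_0+L_0+\ol L_0$. It need not be effective. Every real $D\in|-2K|$ with $D\ge2C_0$ is of this form. Call a valuation over $L_0$ \emph{simple} if it is a fibre component of multiplicity one, or is monomial at the crossing of two such components on some intermediate blow-up.

\begin{lemma}\label{lem:D}
Suppose that $D=D(L_0)$ is effective. Then $D=2V+R$, where $V$ is a symmetric chain with middle curve $C_0$, and $R$ is a disjoint union of reduced vertical chains. Four of these meet $V$, each once and with an end curve, two at each end of $V$. The others are T-chains disjoint from $V$, and all monomial valuations along them are simple.
\end{lemma}

\begin{proof}
Each centre has multiplicity at least two on $D$. If $L_0$ is tangent to $C_0$, the point of tangency is blown up twice, since some centre is off $C_0$. This produces a curve with coefficient $2$ which meets $C_0$ and two curves with coefficient $1$. From then on, or from the start if $L_0$ is transversal, $D$ has normal crossings.

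Blowing up a smooth point of $V$, a node of $V$, a point of $V\cap R$ or a node of $R$ gives a curve with coefficient $0,2,1,0$ respectively. In the transversal case some node of $R$ is blown up, again since some centre is off $C_0$. The self-intersection numbers follow from $D\sim-2K$.
\end{proof}

\begin{lemma}\label{lem:simple}
Let $\Delta$ be the general trace and $b$ the coefficient of $C_0$ in it. Let $D=D(L_0)$, and suppose that a simple valuation $v$ has $A_\Delta(v)\le1$ and $A_{D/2}(v)\ge3/2$. Then $b\le2/3$. If $b=2/3$, a moving component of $\Delta$ meets $C_0$. Such a valuation exists if $D$ is effective and disconnected.
\end{lemma}

\begin{proof}
Change the model over $L_0$ and $\ol L_0$ so that $v$ and $\ol v$ become opposite toric valuations. Consider the toric ruled surface which has them as fibres. It has a second fibration $\psi$, for which they are sections. Intersecting $K+D/2$ and $K+\Delta$ with a general fibre $\psi$ gives, for primitive $v$,
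$$C_0\psi=2A_{D/2}(v),\qquad 2A_\Delta(v)=b\,C_0\psi+\Delta'\psi .$$
Here $\Delta'$ is the rest of $\Delta$ on this surface. So $A_\Delta(v)\ge bA_{D/2}(v)$, and $b\le2/3$. If equality holds, $\Delta'$ lies in fibres of $\psi$, and general fibres meet $C_0$. The last statement follows from Lemma \ref{lem:D} and Corollary \ref{cor:T}(ii).
\end{proof}

\section{Twistor spaces with an anti-canonical pencil}\label{s:pencil}

\begin{proposition}\label{prop:pencil}
There is no connected real $D\in|-2K|$ with $D\ge2C_0$.
\end{proposition}

\begin{proof}
Suppose that $D=2V+R_1+\dots+R_4$ is such a divisor, as in Lemma \ref{lem:D}. Write $V=V_1+\dots+V_{2k+1}$, where $R_1,R_2$ meet $V_1$ and $R_3,R_4$ are their conjugates. Put $m_j=\xi R_j/2>0$.

\smallskip
\emph{Step 1: the pencil.} The reduced curve $V+R$ is connected, so $H^1(-K-V)=H^1(K+V+R)=0$. As $|-K|=\emptyset$, this gives
\begin{equation}\label{H0V}
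H^0(V,F)=0 .
\end{equation}
By Lemma \ref{lem:xi}(ii) and $H^1(\ms O_Z)=0$, the equation $\sigma$ of $D$ extends to a section $\sigma+s\sigma_1$ of $2F$. By \eqref{H0V}, $\sigma_1$ vanishes on $V$. So we have a pencil which locally along $V=\{s=\upsilon=0\}$ reads
$$\rho\,\upsilon^2+\alpha\,\upsilon s+(\alpha'+t)s^2,\qquad t\in\CC,$$
where $\rho$ is an equation of $R$.

Blow up $V$ and take the strict transform of a general member. It meets the exceptional divisor in the double cover $C_t$ of $V$ given by
$$\rho\lmd^2+\alpha\lmd+\alpha'+t=0,\qquad \lmd=\upsilon/s .$$
It is smooth along $C_t$, and along $R$ it has at worst ordinary double points, at nodes of $R$. Let $\Sigma_t$ be its minimal resolution. Then $K_{\Sigma_t}=-C_t$. The preimage of $S$ consists of $C_t$ and four chains of type $(-1,-2,\dots,-2)$, of lengths $p_j\ge1$. The $j$-th chain meets $C_t$ transversally at the point $q_j$ with $\lmd=\infty$ over $V\cap R_j$.

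\smallskip
\emph{Step 2: residues.} Let $X$ be a component of $D$ with coefficient $c$. The centre of mass of the $c$ tangent directions of our surface along $X$ is a meromorphic section of $\ms T_X$. At a node of $D$, $c$ times its residue is a double residue of the $2$-form $\sigma_1/\sigma$, so it changes sign when the two branches are exchanged. Since $D$ is a tree, summing the residue formula shows that this number is $-\xi D'$, where $D'$ is the part of $D$ on the side of $X$.

Let $\eta$ be the coordinate on $\ms T_V$ measured from the centre of mass. It takes values in $\omega_V$, and $C_t$ has the equation $\eta^2=q-t/\rho$. Here $q$ and $1/\rho$ are fixed quadratic differentials, with double and simple poles respectively on $R$. By the above, $\eta$ has residue $m_j$ at $q_j$.

If $k>0$, let $\zeta$ be the residue of $\eta$ on $V_i$ at $V_i\cap V_{i+1}$. It is independent of $i$ along each of the two sheets of $C_t$. The sheets are given by $\pm\zeta$, and $\zeta^2$ is a non-constant affine function of $t$. At the $i$-th node, where $\upsilon=xy$, we have
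\begin{equation}\label{node}
s=xy/(\zeta-\zeta_i),\qquad \zeta_i=m_1+m_2+\xi(V_1+\dots+V_i).
\end{equation}
By Lemma \ref{lem:xi}(i),
\begin{equation}\label{order}
m_1+m_2<\zeta_1<\dots<\zeta_k,\qquad \zeta_{2k+1-i}=-\zeta_i .
\end{equation}

\smallskip
\emph{Step 3: a second function.} Choose a real meromorphic function $f$ on $Z$ with poles only on $S$, algebraically independent of $t$. By \eqref{nodom}, $f$ has no point of indeterminacy on $\Sigma_t$ and is constant on the connected preimage of $S$. So its polar divisor is supported on this whole curve and is orthogonal to each component.

Let $l_a>0$ be the pole order of $f$ over $V_a$. By reality $l_a=l_{2k+2-a}$. The pole order along the first curve of the $j$-th chain is $p_jl_1$. Over $V_a$, the product $\phi_a=fs^{l_a}$ is a meromorphic section of $l_aF$ on $C_t$. Away from the nodes it has no zeros, and its only poles are the $q_j$, with orders
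$$k_j=(p_j-1)l_1\ge0 .$$
We show that all $k_j$ vanish and all $l_a$ are equal. Then $F$ has degree zero on each $V_a$, contradicting \eqref{H0V}.

\smallskip
\emph{Step 4: the case $k=0$.} Here $C_t$ is an elliptic curve. If $\iota$ is its covering involution, $\sum k_j(q_j-\iota q_j)$ is a principal divisor. Consider the holomorphic form $\theta=1/(\rho\eta)$ as $t\to\infty$. The form $\sqrt{-t}\,\theta$ tends to $\rho^{-1/2}$, so the non-zero periods of $\theta$ are bounded below by a constant times $|t|^{-1/2}$.

Near $V\cap R_j$ choose a coordinate $x$ with $1/\rho=dx^2/x$, and write $\eta=Y\,dx/x$. Then $Y^2=m_j^2-tx+O(x)$ and $\theta=dx/Y$. Hence
$$\sum_jk_j\int_{\iota q_j}^{q_j}\theta=-\frac4t\sum_jk_jm_j+O(t^{-2}).$$
By Abel's theorem the left side is a period, so it vanishes for large $t$. Thus all $k_j=0$.

\smallskip
\emph{Step 5: the case $k>0$.} Let $W_a(\zeta)$ be the leading coefficient of $\phi_a$ at a node of $V_a$ on the sheet $\zeta$. For an inner component, $\phi_a$ is a multiple of a fixed section, so the choice of node changes $W_a$ only by a constant. By \eqref{node},
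$$W_{i+1}=\mathrm{const}\cdot(\zeta-\zeta_i)^{l_i-l_{i+1}}\,W_i .$$

Choose a coordinate $x$ on $V_1$ with the node at $\infty$ and $R_1,R_2$ at $0,1$. Write $\eta=Y\,dx/(x(x-1))$. Over $V_1$ the curve $C_t$ is the conic
$$Y^2=\zeta^2x^2-Bx+m_1^2,\qquad B=\zeta^2+m_1^2-m_2^2,$$
with $q_1=(0,-m_1)$ and $q_2=(1,m_2)$. A suitable multiple $\nu$ of $2\zeta^2x-B+2\zeta Y$ is a coordinate on the conic for which $\iota$ is $\nu\mapsto1/\nu$. It satisfies
$$\nu(q_1)^2=\frac{(\zeta+m_1)^2-m_2^2}{(\zeta-m_1)^2-m_2^2},\qquad
\nu(q_2)^2=\frac{(\zeta+m_2)^2-m_1^2}{(\zeta-m_2)^2-m_1^2}.$$
The section $\phi_1$ has equal orders at $\nu=0$ and $\nu=\infty$. So it is a section from $V_1$ times a multiple of $\nu^{(k_1+k_2)/2}\prod_{j=1,2}(\nu-\nu(q_j))^{-k_j}$. Therefore
$$\Bigl(\frac{W_1(\zeta)}{W_1(-\zeta)}\Bigr)^2=\bigl(\nu(q_1)^{2k_1}\nu(q_2)^{2k_2}\bigr)^{\pm1}.$$
On $V_{2k+1}$ the same formula holds with $-\zeta$ in place of $\zeta$ on the right, since the residue at the node is $-\zeta$ there. Comparing the two ends gives, identically in $\zeta$,
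$$\bigl(\nu(q_1)^{2k_1}\nu(q_2)^{2k_2}\bigr)^{\pm2}\prod_{i=1}^k\Bigl(\frac{\zeta-\zeta_i}{\zeta+\zeta_i}\Bigr)^{4(l_i-l_{i+1})}=1 .$$
By \eqref{order}, the order at $\zeta_i$ gives $l_i=l_{i+1}$, and the order at $m_1+m_2$ gives $k_1+k_2=0$.
\end{proof}

\begin{corollary}\label{cor:r2}
We have $r=2$ in Proposition \ref{prop:C0}, and $|2F|=\{2S\}$.
\end{corollary}

\begin{proof}
Suppose $r\ge3$. The divisor $D$ of Proposition \ref{prop:C0} is disconnected. By Lemma \ref{lem:simple}, $C_0$ has coefficient $2/3$ both in $N$ and in the general trace $\Delta$, and it meets a moving component. This contradicts $(\Delta-N)C_0=PC_0=0$.

Suppose that $2F$ has another section, and let $D\in|-2K|$ be a real divisor cut out by one. Then $h^0(-2K)\ge2$ by parity. The bundle $-2K-R_0$ is trivial on $R_0$, so each member of $|-2K|$ either contains $2R_0$ or has $R_0$ as a connected component, and some member contains $2R_0$. The rest of that member is vertical and non-zero. Hence $\xi R_0<0$. By Lemma \ref{lem:xi}(ii), $D\ge2R_0$, and $D$ has no vertical connected component. This contradicts Proposition \ref{prop:pencil}.
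\end{proof}

\section{Fundamental divisors with a $\CC^*$-action}\label{s:action}

In this section we assume that $C_0=\{w=z^2\}$, that the origin is blown up at least twice along $C_0$, and that all centres are fixed by $(z,w)\mapsto(cz,c^2w)$. Then $\CC^*$ acts on $S$. The curve $C$ produced by the second blow-up is the source, and $\ol C$ is the sink.

\begin{lemma}\label{lem:action}
The action extends to $Z$ and preserves $s$.
\end{lemma}

\begin{proof}
Let $\omega$ be the scalar-flat K\"ahler form on $S^+=\{|w|<1\}$, and put $\rho=1-|w|$. The anti-self-dual form corresponding to $s$ vanishes along $\gamma$. By the twistor equation its derivative there is a conformal map from the normal space to $\Lambda^-$, and this is non-zero as $S$ is smooth. So the closure of $S^+$ is the oriented real blow-up of $n\CP^2$ along $\gamma$, and $\omega$ has the same leading term as in the flat case $\mathbb R^4\setminus\mathbb R=\mathbb H^2\times S^2$. That is, up to scale,
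$$\omega=\omega_{\mathbb H^2}+\omega_{S^2}+\rho\,\omega',$$
where $\omega'$ has coefficients smooth up to the boundary in the coframe $dw/\rho$, $dz$ and their conjugates.

The circle $|c|=1$ preserves the leading term. So the Lie derivative $\dot\omega$ along its generator is an exact real $(1,1)$-form which is $\rho$ times a form of the same kind. Since $H^1(S^+,\ms O)=0$, we can write $\dot\omega=i\partial\bar\partial\phi$.

Near the boundary let $\phi_0(w)$ be the average of $\phi$ over the fibres. The Laplace equation on the fibres shows that $\phi-\phi_0$ is $\rho$ times a smooth function. Hence the Euclidean Laplacian of $\phi_0$ is $1/\rho$ times a smooth function. After subtracting a harmonic function of $w$, the function $\phi$ and its covariant derivatives are $O(\rho\log\rho)$, and so they are square integrable.

The scalar curvature stays zero under the flow. Therefore $\ms D^*\ms D\phi=0$, where $\ms D=\bar\partial\nabla^{1,0}$. The metric is complete, so integration by parts shows that $\nabla^{1,0}\phi$ is a holomorphic vector field. It tends to zero at the boundary. Hence its projection to the disc vanishes, and then so does the field itself. Thus $\dot\omega=0$.

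The circle therefore acts by holomorphic isometries on $n\CP^2\setminus\gamma$. The conformal Killing equation is of finite type and $\gamma$ has codimension three, so the generator extends across $\gamma$. We lift it to $Z$ and complexify.
\end{proof}

\begin{proposition}\label{prop:action}
Under the assumptions of this section, $n\le5$.
\end{proposition}

\begin{proof}
Both weights on $N_{C/Z}$ equal one, so an open subset of $Z$ flows into $C\subset S$. General fibres of the algebraic reduction avoid $S$, so they are not invariant. Hence there is an eigenvector $\Sigma\in H^0(mF)$ of weight $u_0\ne0$ which does not vanish on $S$. Let $\Delta$ be its trace. The function $t=\Sigma\ol\Sigma/s^{2m}$ is invariant, and $\Sigma/\ol\Sigma$ has non-zero weight.

\smallskip
\emph{Step 1: $\xi R_0\ne0$.} Otherwise take $s,y$ as in Corollary \ref{cor:T}(iii). For $0\le\kappa\le2$ let $v_\kappa$ be the valuation along $C_0$ with $v_\kappa(s)=1$ and $v_\kappa(y)=\kappa$. It is real and invariant, and $v_0(t)<0\le v_2(t)$. At the first zero $\kappa$ of $v_\kappa(t)$, the function $t$ has a non-constant invariant restriction to the corresponding divisor. By reality $\Sigma/\ol\Sigma$ has order zero there, and its restriction has non-zero weight. This contradicts \eqref{nodom}.

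\smallskip
\emph{Step 2: three chains of height three.} The fibres of the quotient map $w/z^2$ are chains. Let $\Gamma_0$ be the one containing $C_0$, and $\Gamma_1$, $\Gamma_2=\ol\Gamma_1$ those containing the lines $z=0,\infty$. Each of these three has exactly one horizontal component. Its height is $1$ for $\Gamma_0$ and $2$ for the other two.

Call the vectors $d_i$ of a chain \emph{edges}. An edge is \emph{rising}, \emph{flat} or \emph{falling} according to the sign of its height. It is \emph{early} if it precedes the horizontal component, and \emph{late} otherwise. The numbers $\lmd_i$ increase strictly along the early edges, starting from $0$, and also along the late edges. Let $e(\Gamma_j)$ be the total height of the early rising edges. These edges form an admissible set.

On each fibre $\Gamma$ the functions $A_\Delta$ and $A_{\ol\Delta}$ are linear, with opposite non-zero values at $v_0$. So their average is $c_\Gamma\hgt$ with $c_\Gamma\le1$. Adjunction on $C$ gives
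$$\sum_\Gamma(1-c_\Gamma)=2 .$$

The curves of $R_0$ have height one, and its two neighbours in $\Gamma_0$ have height two. So $e(\Gamma_j)\ge2$ for all three chains. Let $d_i$ and $d_j$ be the edges entering and leaving $R_0$. By Step 1, $\lmd_i\ne\lmd_j$. The admissible set $\{a<i\}\cup\{a\le j:\lmd_a=\lmd_j\}$ has height three, so $c_{\Gamma_0}\le1/3$ by Lemma \ref{lem:chain}. As $c_{\Gamma_1}=c_{\Gamma_2}\le1/2$, all other fibres are reduced.

If $e(\Gamma_1)=e(\Gamma_2)=2$, the lines are the only multiple components of these two fibres. Then
$$2(C+\ol C+\Gamma_{0,\rm red})+\sum_{j=1,2}(2\Gamma_{j,\rm red}-\Gamma_j)$$
is a connected member of $|-2K|$, contrary to Proposition \ref{prop:pencil}. So we may assume $e(\Gamma_1)\ge3$. It follows that $c_{\Gamma_j}=1/3$ for $j=0,1,2$, and $c_\Gamma=1$ for the other fibres.

Since $A_\Delta,A_{\ol\Delta}\le1$ on all curves, the other fibres are irreducible. On each $\Gamma_j$, every admissible $I$ has $\hgt v_I\le3$. Height three is attained, and then $A_\Delta(v_I)=A_{\ol\Delta}(v_I)=1$. Hence:
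\begin{equation}\label{unique}
\text{on each $\Gamma_j$, exactly one vector $v_I$ has height three.}
\end{equation}
Fix such an $I$, and let $d(\lmd)$ be the sum of the $d_i$ with $i\in I$ and $\lmd_i=\lmd$. By \eqref{unique}, $d(\lmd)$ is the unique highest among the initial partial sums of the edges with $\lmd_i=\lmd$. It is zero or has positive height.

\smallskip
\emph{Step 3: nine points in a plane.} Allow simple poles at the three points $C\cap\Gamma_j$. This turns $\ms T_C$ into an affine bundle under $\ms O(1)$, that is, into a projective plane minus a point. The three special fibres become concurrent lines $\ell_j$ with coordinates $\lmd$. For a plane curve of degree $d$ which misses their common point, the residue formula applied to its centre of mass gives
\begin{equation}\label{sum}
\sum\lmd=-d\,\xi C,
\end{equation}
where the sum runs over its $3d$ intersection points with the $\ell_j$.

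By \eqref{Q}, the leading form of $\Sigma$ along $C$ defines such a curve $G$, of degree $m+u_0$. It meets $\ell_j$ at $\lmd$ with multiplicity $-u(d(\lmd))$, where $u$ is the weight of $\Sigma|_S$ along $\Gamma_j$. Let $G'$ be the curve defined by $\ol\Sigma$. Then $t$ restricts to $GG'/(\ell_0\ell_1\ell_2)^k$, with $k=2m/3$. The curve $G+G'$ cuts out $k$ times a set of \emph{nine points}, in which $\lmd\in\ell_j$ is counted $\hgt d(\lmd)$ times. Their coordinates add up to $-3\xi C<0$.

The components of a general level curve of $t$ lie in degenerate fibres of the algebraic reduction, so they have genus at most one. The $2$-form with polar divisor $\ell=\ell_0+\ell_1+\ell_2$ is regular along every exceptional curve over the nine points. By adjunction it therefore has order zero along each exceptional curve on which $t$ is non-constant. Such a curve is obtained by blowing up $i$ consecutive points of some $\ell_j$.

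At a point counted $h$ times, a general level curve has multiplicity at most $k$ and meets $\ell_j$ with multiplicity $kh$. The order of $GG'$ along the $i$-th exceptional curve is $ki$ and is at most $kh$, so $i\le h$. These facts force $i=h$. So blowing up the nine points, repeated ones along $\ell_j$, makes $t$ a morphism with polar divisor $k\ell$, where $\ell$ is now an anti-canonical curve of type $IV$.

Each component of the strict transform of $G$ is then disjoint from $\ell$, and is a $(-2)$-curve or numerically a multiple of $\ell$. Modulo $\ell$, the classes of square $-2$ orthogonal to the $\ell_j$ are the roots of $E_6$. Up to sign, these are the class of a line minus one point on each $\ell_j$, and the differences of two points on one $\ell_j$. The class of a $(-2)$-curve disjoint from $\ell$ is trivial on $\ell$. So is the class of $\ell$, because $\Pic^0(\ell)=\CC$ has no torsion. Thus roots of the first kind require three collinear points, and those of the second kind require two equal points.

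If there is no collinear triple, the multiplicities $-u(d(\lmd))$ are therefore proportional to $\hgt d(\lmd)$. As $u(v_0)=u_0\ne0$, the vectors $d(\lmd)$ of each chain are then parallel. On the other hand, by \eqref{sum} a collinear triple has sum $-\xi C<0$, and the other six points have sum $-2\xi C<0$. We conclude:
\begin{equation}\label{parallel}
\parbox{0.8\textwidth}{If at most one of the nine points has $\lmd<0$, the vectors $d(\lmd)$ of each chain are parallel.}
\end{equation}

\smallskip
\emph{Step 4: there is no flat edge.} Use coordinates with $v_0=(-1,0)$ and $v_1=(0,1)$. An edge $(x,h')$ starting at $(a,h)$ satisfies
\begin{equation}\label{det}
xh=1+ah' .
\end{equation}
The early rising edges account for $e(\Gamma_j)$ of the three points on $\ell_j$, all with $\lmd\ge0$.

Suppose that $d_i$ is flat. After conjugating we may assume that it is early. By \eqref{unique} there is a late rising edge $d_{i'}$ with $\lmd_{i'}=\lmd_i>0$, and $d(\lmd_i)=d_i+d_{i'}$. This accounts for a further point. So the chain has $e=2$, it is not $\Gamma_1$, and all three of its points have $\lmd\ge0$. The same holds for the points of $\Gamma_1$, so \eqref{parallel} applies. But $d(0)=(1,1)$, whereas $d(\lmd_i)=(x,1)$ with $x\ge2$ by \eqref{det}. This is a contradiction.

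\smallskip
\emph{Step 5: conclusion.} By \eqref{det}, a falling edge and a later rising edge never add up to zero. So if $e(\Gamma_j)=3$, \eqref{unique} forces each late rising edge to share its $\lmd$ with an early edge which falls by strictly more than it rises. For $\Gamma_1$ the early edges fall by one in total, so there is no late rising edge. For $\Gamma_0$ the late rising edges mirror the early falling ones, so $e(\Gamma_0)=2$.

In each of the three chains the rising edges thus have total height three, and there are at most six edges. The rank $2n+2$ of $H^2(S)$ is $2+\sum_j(\#\text{edges of }\Gamma_j-2)$. Hence $n\le6$.

If $n=6$, each chain has heights $0,1,2,1,2,1,0$. Then $I=\{0,1,3\}$, $d_0=d_1=(1,1)$ and $d_3=(2,1)$. So $G$ cuts out $m/3$ times the nine points, plus $u_0$ times the three points $\lmd_3$. By \eqref{sum} the three numbers $\lmd_3$ add up to $-\xi C$. The three positive numbers $\lmd_1$ then add up to $-2\xi C<0$, which is absurd.
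\end{proof}

\section{Proof of the bound $n\le5$}\label{s:end}

Suppose that $n>5$. By Corollary \ref{cor:r2} and Proposition \ref{prop:C0} there is a real $D_3\in|-3K|$. Write $c(X)$ for the coefficient of $X$ in it. Each centre has multiplicity at least three on $D_3$. Put $W=\lfloor2N\rfloor\le\frac23D_3$. If $W$ is reduced, \eqref{RR} for $j=1$ gives
\begin{equation}\label{count}
2n-9=KW-\#\{\text{connected components of }W\}.
\end{equation}

\begin{lemma}
On a suitable model $\FF_0$, on which $C_0$ is smooth, the image of $D_3$ is $2(C_0+L_0+\ol L_0)+H+\ol H$, where $L_0$ is a non-real fibre and $H$ is a line.
\end{lemma}

\begin{proof}
If $c(C_0)=3$, the image is $3C_0+L_0+\ol L_0+L$ with $L$ a real fibre. Then $D(L_0)$ is $\frac23(D_3-L)$ plus one third of the total transforms of $L_0$ and $\ol L_0$. It is effective and connected, contrary to Proposition \ref{prop:pencil}.

So the horizontal part of $D_3$ is $2C_0+B$ with $Bl=2$, and $B$ is reduced since there is no real section. By \eqref{count}, $W\ne C_0$. Hence some component $X$ of a non-real fibre has $c(X)\ge2$. If $X$ can be chosen with multiplicity one in its fibre, take a model in which it is the fibre $L_0$. Since $D_3$ has degree six on a line, its image is as stated.

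Suppose then that all components of multiplicity one of non-real fibres have $c\le1$. The curve $X$ lies over the crossing of two of them, $Y$ and $Y'$. If at most one of $C_0,B$ passes through this point, all curves over it have $c\le1$. So both pass through it. Then the fibre $L_0$ is tangent to $C_0$, and $B$ is irreducible. The first exceptional curve has $c=c(Y)+c(Y')$, and later blow-ups do not increase $c$. Thus $c(Y)=c(Y')=1$.

In this fibre all curves with $c=2$ arise from centres on $C_0$, so they have coefficient two in $D(L_0)$. Every later centre in the fibre lies on one of them or on $C_0$.

In the other non-real fibres, apart from $\ol L_0$, a component of multiplicity one has $c=0$. Otherwise $D_3$ would have degree at least $2+1+2+2$ on a line of a suitable model. As $C_0$ is transversal to these fibres, all their components have $c=0$, and all centres in them lie on $C_0$. So again $D(L_0)$ is effective and connected, a contradiction.
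\end{proof}

\noindent\emph{Proof of Theorem \ref{thm}(i).}
By \eqref{HK} and Corollary \ref{cor:r2}, it remains to derive a contradiction from $n>5$. At most one of $H,\ol H$ passes through a point of $C_0\cap L_0$; if one does, we call it $H$. Since $C_0^2\le-2$, at least three pairs of centres lie on $C_0$. So a point of $C_0\cap L_0\cap H$ is blown up, and a point of tangency of $C_0$ and $L_0$ is blown up at least twice.

Suppose that $L_0$ is tangent to $C_0$, and choose coordinates as in Section \ref{s:action}. If $H$ passes through the point of tangency, then $D_3$ is invariant, $c(C)=c(\ol C)=3$, and all other curves have $c\le2$. So all centres are fixed points. The same holds if no centre lies on $H$. In these cases Proposition \ref{prop:action} applies. Three cases are left:
\begin{enumerate}
\item[(A)] $L_0$ is transversal to $C_0$, and $H$ misses $C_0\cap L_0$.
\item[(B)] $L_0$ is transversal to $C_0$, and $H$ passes through a point of $C_0\cap L_0$. Let $E$ be the exceptional curve of this point.
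\item[(C)] $L_0$ is tangent to $C_0$, and $H$ misses the point of tangency but contains a centre. Let $E$ be the second exceptional curve over that point.
\end{enumerate}
After these blow-ups $D_3$ has normal crossings, and all further centres are nodes of it. The curves with $c=2$ are $C_0,L_0,E$ and their conjugates. The curves with $c=1$ are pairwise disjoint. Since $D_3\sim-3K$,
\begin{equation}\label{self}
X^2=-6+\sum c(X')\ \text{ if }c(X)=2,\qquad X^2=-3+\tfrac12\sum c(X')\ \text{ if }c(X)=1,
\end{equation}
where $X'$ runs over the curves crossing $X$. By \eqref{count}, some connected component of $W$ other than $R_0$ has canonical degree at least two. Hence:
\begin{equation}\label{neg}
\parbox{0.8\textwidth}{Outside $R_0$, one of $L_0,E$ has self-intersection $\le-4$, or they meet and both have self-intersection $\le-3$.}
\end{equation}

Let $\Delta$ be the general trace, and put $\beta=A(C_0)$. The divisor $D(L_0)$ is disconnected or not effective. In the second case it has a negative coefficient on some curve over $L_0$. This curve is simple, because the only other curves lie between $E$ and $C_0$ in case (C), and these have coefficient two. So Lemma \ref{lem:simple} applies in both cases. Thus $\beta\ge1/3$, and if $\beta=1/3$ then a moving component meets $C_0$.

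\smallskip
\emph{A special configuration.} Suppose that all centres lie over $L_0\cup\ol L_0$, and that the fibre is a chain
\begin{equation}\label{special}
(-1,-3,-1,-4,-1,-3,-1)
\end{equation}
whose ends meet $C_0$. Take the $(-4)$-curve as $L_0$. Then $D(L_0)$ is effective, so $\xi C_0<0$. Also $C_0^2=-4$. By Corollary \ref{cor:T}(i), the image of $\Delta$ is $\frac23(C_0+L_0+\ol L_0)$ plus lines of total coefficient $2/3$. The four $(-3)$-curves have coefficient at least $1/2$. So each of the four lines through $C_0\cap(L_0\cup\ol L_0)$ has coefficient at least $1/6$. This leaves no moving component, and \eqref{special} is impossible.

\smallskip
\emph{The curve $X_1$.} We have $(D_3-2R_0)X=KX$ for all $X\subset R_0$. So exactly two further components $U,\ol U$ of $D_3$ meet $R_0$, one at each end, and $c(U)=1$. They are not in $N$, so $U^2\ge-1$. If $U^2=0$, then $U$ is a line without centres and we are in case (A). Then \eqref{self} and \eqref{neg} give \eqref{special}.

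So $U^2=-1$, and we may assume that $U$ joins $R_0$ to a curve $X_1\in\{L_0,E\}$ outside $R_0$. Put $A_1=A(X_1)$. By \eqref{neg}, $R_0$ has one or three components. Applying \eqref{adj} to them and to $U$ gives $A_1\ge\beta+\mu/2$, where $\mu$ is the term for $C_0$. Therefore
\begin{equation}\label{A1}
A_1\ge\beta,\qquad A_1>1/3,
\end{equation}
and $X_1^2\ge-3$ by Corollary \ref{cor:T}(i). By \eqref{neg} we are in case (B) or (C), and the other curve $X_2\in\{L_0,E\}$ is also outside $R_0$. So $R_0=C_0$, and $A(U)\le\beta+A_1\le2A_1$. Put $A_2=A(X_2)$.

On the first normal crossing model $X_1$ has three nodes. On $S$ it is crossed at these points by $U$, by a curve $Y'$ on the side of $X_2$, and by a third curve $Y$. Let $\{Y_1,Y_2\}=\{Y,Y'\}$. The rest of $\Delta$ has order at most $\mu$ for the valuation $[pX_1+Y_1]$, where $\mu$ is the term in \eqref{adj} for $X_1$. Hence
\begin{equation}\label{lower}
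A[pX_1+Y_1]\ge(p-2-X_1^2)A_1+1-A(Y_2).
\end{equation}
If $c(Y)=1$, then $Y$ is a $(-2)$-curve, or a $(-1)$-curve meeting $X_2$ or $\ol X_2$. The same holds for $Y'$. By \eqref{self} and \eqref{neg}, one of the following occurs.
\begin{enumerate}
\item[(1)] $Y'=X_2$, $X_1^2=-3$ and $X_2^2\in\{-3,-4\}$.
\item[(2)] $Y'=X_2$, and $(Y,X_1,X_2)$ is a chain of type $(-2,-2,-4)$.
\item[(3)] $Y'$ is the exceptional curve of $X_1\cap X_2$, $c(Y)=1$, $X_1^2=-3$ and $X_2^2\le-4$.
\end{enumerate}
In (3), if $Y$ and $Y'$ were both $(-1)$-curves, we would be in case (B) with the configuration \eqref{special}. So one of them is a $(-2)$-curve. Call it $Y_1$, taking $Y$ if possible. The other then satisfies $A(Y_2)\le A_1+A_2$.

\smallskip
\emph{The numbers $\lmd_i$ are distinct.} We shall apply Lemma \ref{lem:chain} to the chains $(X_1,X_2)$, $(Y,X_1,X_2)$ and $(X_1,Y_1)$ respectively. Their $\lmd_i$ are distinct if the chain is vertical. Otherwise we are in case (B), the chain contains $H$ or $\ol H$ as a $(-2)$-curve, and $X_2^2\le-4$. After exchanging the roles of $L_0$ and $E$ if necessary, $o=L_0\cap\ol H$ is a centre.

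Suppose $\xi C_0\ne0$. Then $\beta=1/3$, and equality holds in Lemma \ref{lem:simple} for the exceptional curve of $o$. The pencil $\psi$ in its proof consists of the $(1,1)$-curves through $o$ and $\ol o$. So the image of $\Delta$ is $\frac23C_0+\frac13(L_0+\ol L_0)$ plus members of $\psi$ of total coefficient $2/3$. The member $H+L_0$ and its conjugate each have coefficient $\epsilon<1/3$. Then $A(L_0)=2/3-\epsilon$ and $A(E)=1-2\epsilon$ both exceed $1/3$, contradicting $A_2\le1/3$.

Hence $\xi C_0=0$. Now $\xi D_3=0$ gives $\xi H\le-2\xi(X_1+X_2)$. So $\xi$ is negative on every subchain containing the line, and the $\lmd_i$ are again distinct.

\smallskip
\emph{Conclusion.} In (1), take $I=\{2\}$. This gives $v_I=[2X_1+X_2]$ if $X_2^2=-3$, and $v_I=[2X_1+2X_2]$ if $X_2^2=-4$. As $2A_1\le1$, convexity gives $A[2X_1+X_2]\le1$ in either case. But \eqref{lower} gives $A[2X_1+X_2]\ge3A_1>1$.

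In (2), $I=\{3\}$ gives $A[2X_1+X_2]\le1$. Here $A(Y)\le(1+A_1)/2$, so \eqref{lower} gives $A[2X_1+X_2]\ge(3A_1+1)/2>1$.

In (3), $I=\{1,2\}$ gives $A[X_1+Y_1]\le1$. Here $A_2\le1/3$, so \eqref{lower} gives $A[X_1+Y_1]\ge1+A_1-A_2>1$.

All cases are contradictory, so $n=5$. \hfill$\square$

\section{An example over $5\CP^2$}\label{s:ex}

We now drop the assumption made in Section \ref{s:Z}. For small $\epsilon>0$ consider the real curve
$$C_0:\quad w=\frac{z(1-\epsilon z)}{z+\epsilon}$$
on $\FF_0$. Put $L_0=\{w=0\}$, $H=\{z=0\}$ and $H'=\{z=1/\epsilon\}$. Blow up the following points, in this order, together with their conjugates:
\begin{itemize}
\item two consecutive points of $C_0$ at $(0,0)$, giving curves $E$ and $U$;
\item the point $(\infty,0)$, giving a curve $G$;
\item two consecutive points of $C_0$ at $(1/\epsilon,0)$, giving curves $Y$ and $U'$.
\end{itemize}
Call the result $S_\epsilon$. On it $C_0^2=-4$, and $(Y,L_0,E,H)$ is a chain of type $(-2,-3,-2,-2)$ disjoint from $C_0$. Also $C_0\sim-K-l+G+\ol G$.

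\begin{proposition}\label{prop:exist}
For small $\epsilon>0$ there is a twistor space over $5\CP^2$ which contains $S_\epsilon$ as a real fundamental divisor, with $|l|$ as its pencil of twistor lines and with $\xi C_0=0$.
\end{proposition}

\begin{proof}
The last condition says that $\xi G/\xi l=1/2$. As $\epsilon\to0$ all centres tend to torus-fixed points, so $S_\epsilon$ is a small real deformation of a toric surface $S_0$. On $S_0$ the fibre over $w=0$ is a chain from $H$ to $\ol H$ whose end curves have multiplicity one. The class $G$ is represented by a divisor in this fibre which contains one end curve once and omits the other.

By \cite{J95,Fu00} there is a Moishezon twistor space $Z_0$ with a real pencil in $|F|$ whose smooth members are toric surfaces with the fan of $S_0$. The base locus is the toric boundary. For each conjugate pair of nodes of the boundary, one real member is singular there, and these members occur in the cyclic order of the nodes.

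Choose the pencil coordinate $\lmd$ so that a given smooth real member $S$ is at $\infty$. The other members define sections of $\ms T_X$ for each boundary curve $X$. So, as in \eqref{model}, $\xi X$ is the difference of the singular values of $\lmd$ at the two nodes of $X$. Let $S$ run through the arc between the two values belonging to $H$. Then $H$ and $\ol H$ are the only boundary curves on which $\xi$ has the opposite sign. By Lemma \ref{lem:xi}(i) they are the sections of the pencil of twistor lines, so $S$ is $S_0$ with its real structure. At the two ends of the arc, $\xi/\xi l$ concentrates on the two end curves of the fibre. Thus $\xi G/\xi l$ tends to $0$ and to $1$. Choose $S$ at which $\xi G/\xi l-1/2$ changes sign.

Next we show $H^2(T_{Z_0}(-S))=0$, as in \cite{C91,CK99}. Consider
$$0\to\Omega^2_{Z_0}\to T_{Z_0}(-S)\to T_{Z_0}|_S\otimes K\to0 .$$
The last sheaf is an extension of $\ms O_S$ by $\Omega^1_S$, so its $H^2$ vanishes. Since $Z_0$ is Moishezon, the map $H^1(\Omega^1_S)\to H^2(\Omega^2_{Z_0})$ is the Gysin map $H^2(S)\to H^4(Z_0)$. It is onto, because its dual $H^2(Z_0)\to H^2(S)$ is injective. This proves the vanishing.

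As $H^2(T_S)=0$ too, the Kuranishi space of the pair $(Z_0,S)$ is smooth and submerges onto that of $S$. Its real points parametrise twistor spaces with a real fundamental divisor \cite{DF89}. The continuous function $\xi G/\xi l-1/2$ takes both signs on the real fibre over $S_0$, arbitrarily near the origin. So it has a zero on the real fibre over $S_\epsilon$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm}(ii).}
Let $Z\supset S=S_\epsilon$ be as in Proposition \ref{prop:exist}. Write $\langle X\rangle=X+\ol X$. The divisors
\begin{align*}
D_3&=2C_0+\langle Y+2L_0+2E+H+U\rangle,\\
D_4&=2C_0+\langle 2Y+3L_0+2E+H+H'\rangle
\end{align*}
belong to $|-3K|$ and $|-4K|$. Put
$$N=\tfrac12C_0+\tfrac1{11}\langle3Y+6L_0+4E+2H\rangle .$$
The divisor $D_3/3-N$ is effective, orthogonal to the components of $N$, and of degree $3/22$ on $U$. So it is nef and big, and \eqref{KV} holds. Here $\lfloor2N\rfloor=C_0+\langle L_0\rangle$ and $\lfloor3N\rfloor=C_0+\langle L_0+E\rangle$. It follows that the restriction maps
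\begin{equation}\label{inj}
H^1(-K)\to H^1(C_0,-K),\qquad H^1(-2K)\to H^1(C_0+\langle L_0\rangle,-2K)
\end{equation}
are injective.

\smallskip
\emph{Both divisors extend to $Z$.} The divisor $D_3$ is connected, and $D_4$ has two connected components, one of which is $2C_0$. By Lemma \ref{lem:xi}(ii) their equations extend to $2S$. For $m=3,4$ and $2\le j<m$, the obstruction to extending from $jS$ to $(j+1)S$ lies in $H^1(-(m-j)K)$.

By Corollary \ref{cor:T}(iii) we can choose local extensions of order at least $m$ along $C_0$. Their differences are $s^j$ times functions vanishing on $C_0$. So every obstruction restricts to zero on $C_0$.

By \eqref{inj} it remains to consider $m=4$, $j=2$ along $L_0$; the conjugate curve is treated in the same way. Write the section on $2S$ locally as $\sigma+s\sigma_1$. As $\sigma$ vanishes on $3L_0+2E$, the coefficient $\sigma_1$ gives a well-defined section of $-3K$ on $2L_0+E$. This section is zero, since $-3K$ has degrees $-3,0$ on $L_0,E$, and $-3K-L_0-E$ has degree $-1$ on $L_0$. So there are local extensions of multiplicity three along $L_0$, and the obstruction restricts to zero there as well.

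Thus the equation of $D_m$ extends to $mS$, and then to $Z$ because $H^1(\ms O_Z)=0$. As $4D_3\ne3D_4$, the two extensions and $s$ are algebraically independent. Hence $a(Z)\ge2$.

\smallskip
\emph{The space is not Moishezon.} After removing fixed components, the pencil spanned by $4D_3$ and $3D_4$ is generated by
$$2C_0+\langle2E+H+4U\rangle\quad\text{and}\quad\langle2Y+L_0+3H'\rangle .$$
Its base points are $L_0\cap E$ and the conjugate point. Resolve them, and let $\Phi$ be a general fibre. The only exceptional curves that meet $\Phi$ are those of $v=[2L_0+E]$ and $\ol v$. Since $D_3$ lies in fibres and $A_{D_3/3}(v)=1$, the canonical class has degree zero on $\Phi$. So every trace $\Delta$, with strict transform $\widetilde\Delta$, satisfies
$$\bigl(1-A_\Delta(v)\bigr)+\bigl(1-A_\Delta(\ol v)\bigr)+\widetilde\Delta\,\Phi=0 .$$

From $\xi D_3=\xi C_0=0$ we see that $\xi$ is negative on every subchain of $(Y,L_0,E,H)$ containing $H$. It is positive on the others. So $I=\{2,3,4\}$ is admissible, and $v_I=v$. By Lemma \ref{lem:chain}, $A_\Delta(v)\le1$, and likewise $A_\Delta(\ol v)\le1$. Therefore $\widetilde\Delta\,\Phi=0$.

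All traces thus lie in fibres of one pencil. Hence $h^0(mF)-h^0((m-1)F)=O(m)$, and $a(Z)=2$. \hfill$\square$

\end{document}
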